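\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[a4paper,hmargin=3cm]{geometry}
\newcommand{\EC}{\mathbb{C}}
\newcommand{\MG}{\mathcal{G}}
\newcommand{\MQ}{\mathcal{Q}}
\newcommand{\MS}{\mathcal{S}}
\newcommand{\ijbar}{{i\overline{j}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\title{Optimal Interior Estimates for the Complex Monge-Amp\`ere Equation with Rough Boundary Values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove an interior $C^{2,\beta}$ estimate for $\det(u_{\ijbar})=f$, $0<f\in C^\beta$, on a strongly pseudoconvex domain, assuming only that the boundary values are $C^{1,\alpha}$ in the complex tangential directions with $\alpha>1-2/n$. Such data need not be Lipschitz. This removes the interior hypothesis from the estimate of \cite{DHHLSZ}.

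For every $0<\alpha<1$ the same data give interior $C^{1,\alpha}$ and $W^{2,p}$ estimates, where $p=(1+\alpha)/(1-\alpha)$.

Examples with $f=1$ show that this value of $p$ is optimal for each $\alpha\le 1-2/n$.
\end{abstract}

\section{Introduction}
Let $\Omega\subset\EC^n$, $n\ge2$, be a bounded strongly pseudoconvex domain with smooth boundary. For continuous data the problem
\begin{equation}\label{MA}
\det(u_{\ijbar})=f\ \text{ in }\Omega,\qquad u=\varphi\ \text{ on }\partial\Omega
\end{equation}
has a unique plurisubharmonic solution $u\in C(\overline\Omega)$ in the sense of Bedford and Taylor \cite{BT}. It need not be classical. B{\l}ocki's function $(1+|z_1|^2)|z'|^{2-2/n}$, $z'=(z_2,\dots,z_n)$, has a smooth positive density and is singular along $z'=0$ \cite{Bl}.

B{\l}ocki and Dinew asked whether every solution with a better H\"older exponent than this one is regular \cite[Question 24]{DGZ}. After the partial results \cite{DZZ,LLZ}, Deng, Hu, Huang, Liu, Sheng and Zhang gave the following answer. As in their paper, $|w|_{k,\alpha;D}$ is the $C^{k,\alpha}(D)$ norm and $|w|_{\beta;D}=|w|_{0,\beta;D}$.

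\begin{thmA}[{\cite[Theorem 1.1]{DHHLSZ}}]
Let $1-2/n<\alpha\le1$ and $0<\beta<1$. If $u\in C^{1,\alpha}(B_2)$ is plurisubharmonic and $\det(u_{\ijbar})=f$, with $f\in C^\beta(B_2)$ and $\inf f>0$, then $|u|_{2,\beta;B_1}$ is bounded in terms of $n,\alpha,\beta$, $|u|_{1,\alpha;B_2}$, $|f|_{\beta;B_2}$ and $\inf f$.
\end{thmA}

Jin, Liu and Zhang \cite{JLZ} have since weakened the hypothesis to a smallness condition on the averaging error of $u$, which covers the critical little H\"older class. Wang, Wang and Zhou \cite{WWZ} treat $u\in W^{2,n(n-1)}$. Hung, Liu and Trudinger \cite{HLT} obtain a Pogorelov estimate for zero boundary values under a gradient bound. Each of these results assumes a bound for the unknown function inside the domain.

The known estimates that involve only the data ask for more regularity. Interior $C^{1,1}$ bounds hold when $\varphi,f^{1/n}\in C^{1,1}$, by \cite{BT} on a ball and by \cite{Zhou} in general. On a ball, Li, Li and Zhang \cite{LLZball} proved an interior $C^{1,\alpha}$ bound when $\varphi,f^{1/n}\in C^{1,\alpha}$. For a H\"older density, Huang and Zhang \cite{HZ} proved a global $C^{2,\beta}$ estimate when $\varphi\in C^3$.

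For the real equation it is enough that the boundary values be $C^{1,\alpha}$ with $\alpha>1-2/n$, by work of Urbas \cite{U} and Caffarelli \cite{C}. We show that the same holds for \eqref{MA}, and that only the complex tangential directions matter.

Write $\Omega=\{\rho<0\}$, where $\rho\ge-1$ is smooth and strictly plurisubharmonic near $\overline\Omega$ and $D\rho\ne0$ on $\partial\Omega$. For $\zeta\in\partial\Omega$ put
\[
\delta(z,\zeta)^2=|z-\zeta|^2+\Big|\sum_i\rho_i(\zeta)(z_i-\zeta_i)\Big| .
\]
We consider $\varphi\in C(\partial\Omega)$ for which there are real affine functions $\ell_\zeta$ with
\begin{equation}\label{data}
\sup_\Omega|\ell_\zeta|\le K,\qquad |\varphi(z)-\ell_\zeta(z)|\le\omega(\delta(z,\zeta))\qquad(z,\zeta\in\partial\Omega).
\end{equation}
If $\omega(t)=Kt^{1+\alpha}$, we write $\varphi\in\Gamma^{1,\alpha}$. This is the nonisotropic H\"older class of Folland and Stein \cite{FS}, in Taylor form. It contains $C^{1,\alpha}(\partial\Omega)$, but in the direction transverse to the complex tangent space it requires only the exponent $(1+\alpha)/2<1$.

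\begin{theorem}[Rough Boundary Values]\label{thm:main}
Let $0<\alpha,\beta<1$ and $\varphi\in\Gamma^{1,\alpha}$. Let $f\in C^\beta(\overline\Omega)$ with $f_*:=\inf f>0$, and let $u$ solve \eqref{MA}. Then for every $\Omega'\Subset\Omega$:
\begin{enumerate}
\item[(i)] $|u|_{1,\alpha;\Omega'}\le C$;
\item[(ii)] $\|u\|_{W^{2,p}(\Omega')}\le C$, where $p=(1+\alpha)/(1-\alpha)$;
\item[(iii)] $|u|_{2,\beta;\Omega'}\le C$ if $\alpha>1-2/n$.
\end{enumerate}
Here $C$ depends only on $n,\alpha,\beta,\rho,\Omega',K$, $|f|_{\beta;\Omega}$ and $f_*$.
\end{theorem}

Taking $\Omega=B_{3/2}$ in (iii) gives back Theorem A. We use Theorem A in the last step of the proof of (iii), so the new estimates are (i) and (ii). With \cite{JLZ} in place of Theorem A we reach the critical exponent.

\begin{theorem}[Critical Exponent]\label{thm:critical}
Let $f$ be as in Theorem \ref{thm:main}. If \eqref{data} holds with a bounded $\omega$ such that $\omega(t)=o(t^{2-2/n})$ as $t\to0$, then $u\in C^{2,\beta}_{\rm loc}(\Omega)$.
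\end{theorem}

B{\l}ocki's function shows that $o$ cannot be replaced by $O$. Part (ii) comes from a local estimate, which describes what remains of Theorem A below the threshold.

\begin{theorem}[Interior $W^{2,p}$ Estimate]\label{thm:sobolev}
Let $0<\alpha,\beta<1$ and $p=(1+\alpha)/(1-\alpha)$. Suppose that $u\in C^{1,\alpha}(B_2)$ is plurisubharmonic and $\det(u_{\ijbar})=f$, with $f\in C^\beta(B_2)$ and $f\ge f_*>0$. Then $\|u\|_{W^{2,p}(B_1)}\le C$, where $C$ depends only on $n,\alpha,\beta$, $|u|_{1,\alpha;B_2}$, $|f|_{\beta;B_2}$ and $f_*$.
\end{theorem}

\begin{theorem}[Sharpness]\label{thm:example}
Let $0<\alpha\le1-2/n$ and $q>(1+\alpha)/(1-\alpha)$. There is $\varphi\in C^{1,\alpha}(\partial B_1)$ such that the solution of \eqref{MA} on $B_1$ with $f=1$ is not in $W^{2,q}_{\rm loc}(B_1)$.
\end{theorem}

These solutions are in $C^{1,\alpha}_{\rm loc}$ by (i). Hence the exponents in (ii) and in Theorem \ref{thm:sobolev} are optimal throughout the range not covered by (iii). For smooth densities, the question of B{\l}ocki and Dinew has a positive answer under a condition on the boundary values alone.

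\begin{corollary}[Smooth Right-Hand Side]\label{cor:smooth}
Let $0<f\in C^\infty(\overline\Omega)$. If $\varphi\in\Gamma^{1,\alpha}$ with $\alpha>1-2/n$, or if $n=2$ and $\varphi\in C^1(\partial\Omega)$, then $u\in C^\infty(\Omega)$.
\end{corollary}

The idea for (i) is to average $u$ over ellipsoids of complex tangential radius $t$ and normal radius $t\sqrt{-\rho}$. Where $-\rho\approx t^2$, barriers bound the averaging error. Deeper inside, we compare two radii at a maximum point, as in \cite{DHHLSZ}. Moving the ellipsoid produces a curvature term, as in Demailly's regularization \cite{Dem}, and our choice of ellipsoids makes this term harmless. For (ii) we observe that the averaging errors are almost subsolutions of the linearized equation, and we sum their energies over all scales.

\section{The Green average on ellipsoids}
Let $\MS_tw(z)$ be the mean of $w$ on $\partial B_t(z)$. The Green average of \cite{HS,DHHLSZ} and its error are
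\[
\MG_tw(z)=\int w(z+ty)k(y)\,dy,\qquad k(y)=\frac{(|y|^{2-2n}-1)_+}{(n-1)|B_1|},\qquad \MQ_tw=\MG_tw-w .
\]
The kernel $k$ is a radially nonincreasing probability density. Hence $\tilde k(y)=\int_{|y|}^\infty2rk(r)\,dr$ satisfies
\begin{equation}\label{ktilde}
0\le\tilde k\le k,\qquad \partial\tilde k/\partial\bar y_j=-y_jk .
\end{equation}

We identify Hermitian matrices with Hermitian forms. We write $m(x)=m(x,x)=|x|_m^2$ and $\tr_UX=\tr(U^{-1}X)$. The complex Hessians of $u$ and $\MG_tu$ are denoted by $U$ and $H_t$. For smooth plurisubharmonic $u$,
\begin{equation}\label{green}
0\le\MQ_tu\le\MS_tu-u=\frac{t^2}{n}\tr H_t\le C_n\MQ_{2t}u .
\end{equation}
The identity is in \cite[Lemma 2.1]{DHHLSZ}. The inequalities hold because $\MS_ru-u$ is nonnegative and nondecreasing in $r$, and they remain true for continuous $u$.

For a positive Hermitian form $m$, choose a matrix $M$ with $m(My)=|y|^2$ and set
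\[
\MG^m_tu(z)=\int u(z+tMy)k(y)\,dy,\qquad \MQ_t^mu=\MG_t^mu-u .
\]
This is the Green average in complex affine coordinates in which $m=I$, and it does not depend on $M$. For continuous plurisubharmonic $u$, a smaller ellipsoid gives a smaller average:
\begin{equation}\label{mono}
\MQ^{m'}_tu\le \MQ^m_tu\qquad\text{if }m'\ge m .
\end{equation}
To see this, diagonalize both forms and use subharmonicity in each variable.

We use two further facts. First, by \cite[Lemma A.1]{DHHLSZ}, if $u$ is continuous and subharmonic, $0<\alpha<1$, and $\MQ_tu\le Kt^{1+\alpha}$ on a ball for $t<t_0$, then $|u|_{1,\alpha}\le C(K+\sup|u|)$ on any smaller concentric ball.

Second, the solution of \eqref{MA} is a uniform limit of smooth solutions. Approximate $\varphi$ and $f$ uniformly by smooth $\varphi_j$ and $f_j$, with $|f_j|_{\beta;\Omega}\le C|f|_{\beta;\Omega}$ and $f_j\ge f_*/2$. The solutions $u_j$ are smooth on $\overline\Omega$ and strictly plurisubharmonic by \cite{CKNS}. They converge uniformly to $u$ by the comparison principle. We call them \emph{smooth approximations} of $u$.

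\section{Interior \texorpdfstring{$C^{1,\alpha}$ and $C^{2,\beta}$}{C1,alpha and C2,beta} estimates}
In this section $f$ is as in Theorem \ref{thm:main}, and \eqref{data} holds with a function $\omega$ such that
\begin{equation}\label{omega}
\omega(1)\ge1,\qquad \omega(t)\le\omega(\lambda t)\le\lambda^\sigma\omega(t)\quad(t>0,\ \lambda\ge1)
\end{equation}
for some $0<\sigma<2$. Constants $C$ may depend on $n,\rho,\sigma,\omega(1),K,\beta$, $|f|_{\beta;\Omega}$ and $f_*$. Constants $C_n,c_n$ depend only on $n$. Put $d=-\rho\in(0,1]$.

\begin{prop}\label{prop:main}
For every $\Omega'\Subset\Omega$ there is $C'$, depending also on $\Omega'$, such that $\MQ_tu\le C'\omega(t)$ on $\Omega'$ for $0<t\le1/C'$.
\end{prop}

\subsection{An estimate at the boundary}
\begin{lemma}\label{lem:barrier}
For $z\in\overline\Omega$ and $\zeta\in\partial\Omega$ one has $|u(z)-\ell_\zeta(z)|\le C\omega(\delta(z,\zeta))$.
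\end{lemma}

\begin{proof}
Fix $A$ with $\det(A\rho_{\ijbar})\ge f$. Then $\min\varphi+A\rho\le u\le\max\varphi$, so $|u-\ell_\zeta|\le C$. Let
\[
P(z)=-2\sum\rho_i(\zeta)(z_i-\zeta_i)-\sum\rho_{ij}(\zeta)(z_i-\zeta_i)(z_j-\zeta_j).
\]
By Taylor's formula there is $r_0\in(0,1)$, independent of $\zeta$, such that on the closure of $D=\Omega\cap B_{r_0}(\zeta)$
\[
\re P\ge d+C^{-1}|z-\zeta|^2,\qquad C^{-1}\delta(z,\zeta)^2\le|P|\le C\delta(z,\zeta)^2 .
\]
Since $\sigma<2$, we have $\re P^{\sigma/2}\ge\cos(\pi\sigma/4)|P|^{\sigma/2}$ with a positive constant. For $0<t<r_0$ consider the pluriharmonic function
\[
\Psi=C_1\omega(t)\big(1+t^{-\sigma}\re P^{\sigma/2}\big).
\]
By \eqref{omega}, $\omega(\delta)\le\omega(t)(1+(\delta/t)^\sigma)$ and $\omega(t)t^{-\sigma}\ge1$. So for $C_1$ large, $|u-\ell_\zeta|\le\Psi$ on both parts of $\partial D$. Comparison gives $-\Psi+A\rho\le u-\ell_\zeta\le\Psi$ in $D$.

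If $0<\delta(z,\zeta)<r_0$, take $t=\delta(z,\zeta)$. Then $\Psi(z)\le C\omega(t)$ and $d(z)\le Ct^2\le C\omega(t)$, which gives the claim. The case $z=\zeta$ follows by continuity. If $\delta(z,\zeta)\ge r_0$, use $|u-\ell_\zeta|\le C$.
\end{proof}

\subsection{The ellipsoids and their curvature}
Vectors used as subscripts denote complex derivatives, so that $\rho_x=\sum\rho_ix_i$ and $\rho_{x\bar y}=\sum\rho_{\ijbar}x_i\bar y_j$. Define
\[
h(x,y)=\rho_{x\bar y}+\frac{\rho_x\overline{\rho_y}}{d}.
\]
Then $|x|\le C|x|_h$ and $|\rho_x|\le\sqrt d\,|x|_h$. The form $h/d$ is the complete K\"ahler metric with potential $-\log d$ used by Cheng and Yau \cite{CY}. On the unit ball, $h^{-1}$ is the coefficient matrix of the tangential trace used in \cite[Lemma 2.3]{JLZ}.

The Chern curvature of a smooth field $m$ of positive Hermitian forms is
\[
\Theta_m(v;x)=-\min_{x'\in\EC^n}\ \partial_\lambda\partial_{\bar\lambda}\Big[m|_{z+\lambda v}(x+\lambda x')\Big]_{\lambda=0}.
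\]
The minimum is attained when $m(x',\cdot)=-m_v(x,\cdot)$, and
$\Theta_{e^{-\phi}m}(v;x)=e^{-\phi}\big(\Theta_m(v;x)+\phi_{v\bar v}\,m(x)\big)$.

\begin{lemma}\label{lem:curvature}
There is $C_0$, depending only on $\rho$, such that in $\Omega$
\[
|h_v(x,y)|\le \frac{C_0}{\sqrt d}|v|_h|x|_h|y|_h,\qquad
\Theta_h(v;x)\ge-\frac{|h(x,v)|^2}{d}-\frac{C_0}{\sqrt d}\,h(v)h(x).
\]
\end{lemma}

\begin{proof}
The first bound follows from
\[
h_v(x,y)=\rho_{vx\bar y}+\frac{\rho_{xv}\overline{\rho_y}+\rho_x\rho_{v\bar y}}{d}+\frac{\rho_x\overline{\rho_y}\rho_v}{d^2}.
\]
For the second, let $l(\lambda)=\sum\rho_i(z+\lambda v)(x_i+\lambda x_i')$. At $\lambda=0$,
\[
l=\rho_x,\qquad l_\lambda=\rho_{xv}+\rho_{x'},\qquad l_{\bar\lambda}=\rho_{x\bar v},\qquad l_{\lambda\bar\lambda}=\rho_{xv\bar v}+\rho_{x'\bar v},
\]
and completing squares gives
\[
\partial_\lambda\partial_{\bar\lambda}\frac{|l|^2}{d}
=\frac1d\Big|l_\lambda+\frac{l\rho_v}{d}\Big|^2+\frac1d\Big|l_{\bar\lambda}+\frac{l\,\overline{\rho_v}}{d}\Big|^2
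+\frac{2\re(\bar l\,l_{\lambda\bar\lambda})}{d}+\frac{|l|^2\rho_{v\bar v}}{d^2}.
\]
The Levi form in $h$ contributes $\rho_{x'\overline{x'}}+O(|v||x||x'|+|v|^2|x|^2)$. Put $x'=w-\rho_xv/d$, where $|w|\le C|x||v|$. The sum of the two contributions is
\[
\frac{|\rho_{xv}+\rho_w|^2}{d}+\frac{|h(x,v)|^2}{d}+\rho_{w\bar w}+O\Big(|v|^2|x|^2+\frac{|v|^2|x||\rho_x|}{d}\Big).
\]
Near $\partial\Omega$ choose $w$ with $\rho_w=-\rho_{xv}$. Elsewhere $d\ge C^{-1}$, and we take $w=0$. In both cases all terms but the second are at most $Cd^{-1/2}h(v)h(x)$.
\end{proof}

We absorb the last error with a bounded weight. For $t>0$, in the region $d\ge t^2$, set
\[
s=\frac{t}{\sqrt d},\qquad \phi=s-4C_0\sqrt d,\qquad m=m^{(t)}=t^{-2}e^{-\phi}h,\qquad \varepsilon=se^{\phi/2}\le2s .
\]
Thus $t\le s\le1$ and $h/d=\varepsilon^2m$. Direct differentiation gives
\[
(-\sqrt d)_{v\bar v}\ge\frac{h(v)}{4\sqrt d},\qquad s_{v\bar v}\ge\frac{s\,h(v)}{2d},\qquad |\phi_v|\le \frac{C|v|_h}{\sqrt d}.
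\]
Lemma \ref{lem:curvature} therefore yields
\begin{equation}\label{curv}
|m_v(x,y)|\le C\varepsilon|v|_m|x|_m|y|_m,\qquad
\Theta_m(v;x)\ge\varepsilon^2\Big(\frac s2\,m(v)m(x)-|m(x,v)|^2\Big).
\end{equation}
Moreover,
\begin{equation}\label{size}
|x|\le Crt,\qquad|\rho_x|\le Crt\sqrt d\qquad\text{if }|x|_m\le r .
\end{equation}
For such $x$ we have $|\rho(z+x)-\rho(z)|\le C(rs+r^2s^2)d$. So the ellipsoid of radius $r$ about $z$ lies in $\Omega$ when $rs$ is small.

\subsection{A maximum principle for the averaging error}
For $R\ge2$ and a function $w$ put
\[
W_w(z,t)=\MQ^m_1w(z)+R^{-2}\MQ^m_Rw(z),\qquad m=m^{(t)}|_z .
\]

\begin{lemma}\label{lem:contact}
For each $R\ge2$ there is $s_1\in(0,1)$ with the following property. Let $w$ be one of the smooth approximations of $u$. If $t/\sqrt{d(\xi)}\le s_1/(2R)$ and $W_w(\cdot,t)$ has a local maximum at $\xi$, then
\[
W_w(\xi,t)\le C_nR^{-2}\,W_w(\xi,2Rt).
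\]
The number $s_1$ depends only on $R,n,\rho,\beta,|f|_{\beta;\Omega}$ and $f_*$.
\end{lemma}

\begin{proof}
We rename $w$ as $u$, and take $s_1$ so small that all ellipsoids of radius $2R$ with $s\le s_1$ lie in $\Omega$. Use complex affine coordinates in which $\xi=0$ and $m|_0=I$. This multiplies the density by a constant, which will play no role. Let $r\in\{1,R\}$.

Let $x'(v,x)$ be the minimizer in the definition of $\Theta_m$ at $0$. It is complex bilinear, and $|x'(v,x)|\le C\varepsilon|v||x|$ by \eqref{curv}. Put $M(z)x=x+x'(z,x)$, and let $N(z)$ be the Hermitian matrix of $x\mapsto m|_z(M(z)x)$. By the choice of $x'$,
\[
N(0)=I,\qquad DN(0)=0,\qquad N_{v\bar v}(0)=-\Theta_v,
\]
where $\Theta_v$ is the matrix of $\Theta_m(v;\cdot)$. The frame $MN^{-1/2}$ is orthonormal for $m$. Hence, with $J_yz=z+rx'(z,y)$,
\[
\MG^m_ru(z)=\int u\Big(ry+J_yz+r\big(N(z)^{-1/2}-I\big)y+O(|z|^3)\Big)k(y)\,dy .
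\]
The map $J_y$ is complex linear and $|J_y-I|\le CR\varepsilon$. Also $(N^{-1/2})_{v\bar v}(0)=\Theta_v/2$. Let $e_j$ be an orthonormal eigenbasis of $\Theta_v$, with eigenvalues $\theta_j$. Differentiating, and integrating by parts with \eqref{ktilde}, we get
\begin{equation}\label{hessianG}
(\MG^m_ru)_{v\bar v}(0)=X_r(v)+r^2\int\sum_j\theta_j\,U|_{ry}(e_j)\,\tilde k(y)\,dy,
\end{equation}
where $X_r(v)=\int U|_{ry}(J_yv)k(y)\,dy$.

Since $U\ge0$, the curvature bound in \eqref{curv} gives
\[
\sum_j\theta_jU(e_j)\ge\varepsilon^2\Big(\frac s2|v|^2\tr U-U(v)\Big).
\]
On the other hand, $U(v)\le2U(J_yv)+CR^2\varepsilon^2|v|^2\tr U$. Because $\varepsilon\le2s$, we may assume $CR^2\varepsilon^2\le s/2$. Then $\sum\theta_jU(e_j)\ge-2\varepsilon^2U(J_yv)$. As $\tilde k\le k$, the complex Hessian of $\MG_r^mu$ at $0$ is at least
\[
Y_r:=(1-2R^2\varepsilon^2)X_r .
\]

Put $\kappa=R^{-2}\le1/4$ and $U_0=U|_0$, and let $H_r=\int U|_{ry}\,k(y)\,dy$. By \eqref{size}, the logarithm of the density oscillates by at most $C(Rs)^\beta$ on the ellipsoids. We use the concavity of $\det^{1/n}$ and $|J_y-I|\le CRs$. After decreasing $s_1$,
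\[
\det Y_r\ge(1-\kappa)^n\det U_0,\qquad \tfrac12\tr H_r\le\tr Y_r\le2\tr H_r .
\]

At the local maximum, $Y_1+\kappa Y_R\le(1+\kappa)U_0$. The arithmetic-geometric mean inequality gives $\tr_{U_0}Y_1\ge n(1-\kappa)$. Subtracting, we find $\tr_{U_0}Y_R\le2n$. Together with the lower bound for $\det Y_R$, this gives $Y_R\ge c_nU_0\ge c_nY_1/2$. So $\tr H_1\le C_n\tr H_R$, and \eqref{green} yields
\[
\MQ^m_1u(0)\le\frac1n\tr H_1\le C_n\tr H_R\le C_nR^{-2}\MQ^m_{2R}u(0).
\]
Finally $m^{(2Rt)}\le(2R)^{-2}m^{(t)}$. Thus $\MQ_R^mu\le\MQ^m_{2R}u\le W_u(\xi,2Rt)$ at $\xi$ by \eqref{mono}, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
Since $\sigma<2$, we can fix $R$ with $C_nR^{-2}(2R)^\sigma<1$, where $C_n$ is the constant of Lemma \ref{lem:contact}. For small $t_1>0$ consider the compact set
\[
Z=\{(z,t):\ t_1\le t\le s_1\sqrt{d(z)}\}.
\]
Let $u_j$ be the smooth approximations, and let $W_{u_j}/\omega(t)$ attain its maximum over $Z$ at $(\xi,t)$. The maximum is positive because $u_j$ is strictly plurisubharmonic.

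Suppose that $t/\sqrt{d(\xi)}\le s_1/(2R)$. Then $\xi$ is a local maximum point of $W_{u_j}(\cdot,t)$, and $(\xi,2Rt)\in Z$. Lemma \ref{lem:contact} and maximality give
\[
W_{u_j}(\xi,t)\le C_nR^{-2}\,\frac{\omega(2Rt)}{\omega(t)}\,W_{u_j}(\xi,t)<W_{u_j}(\xi,t),
\]
a contradiction.

Hence $d(\xi)\le Ct^2$, and a nearest boundary point $\zeta$ satisfies $|\xi-\zeta|\le Ct^2$. By \eqref{size}, $\delta(\cdot,\zeta)\le Ct$ on the ellipsoid of radius $R$ about $\xi$. The averages reproduce affine functions, so Lemma \ref{lem:barrier} gives
\[
\max_Z\frac{W_{u_j}}{\omega}\le C+\frac{C\sup|u_j-u|}{\omega(t_1)}.
\]
Let $j\to\infty$ and then $t_1\to0$. We obtain $\MQ_1^{m}u(z)\le C\omega(t)$ whenever $t\le s_1\sqrt{d(z)}$. On $\Omega'$ we have $m^{(t)}\le C't^{-2}I$, so \eqref{mono} and \eqref{omega} finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Proposition \ref{prop:main} with $\omega(t)=(1+K)t^{1+\alpha}$ on a slightly larger domain. Then \cite[Lemma A.1]{DHHLSZ} gives (i). Cover $\overline{\Omega'}$ by small balls and rescale. Theorem \ref{thm:sobolev}, proved in Section \ref{sec:sobolev}, gives (ii), and Theorem A gives (iii).
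\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:critical}]
Put $\sigma=2-1/n$ and replace $\omega(t)$ by
\[
t^\sigma+\sup_{r>0}\,\omega(r)\min\{1,(t/r)^\sigma\}.
\]
This function majorizes $\omega$, satisfies \eqref{omega}, and is still $o(t^{2-2/n})$. Let $\eta_t$ be a smooth radial mollifier supported in $\overline{B_t}$. By \eqref{green} and Proposition \ref{prop:main},
\[
0\le u*\eta_t-u\le\MS_tu-u=o(t^{2-2/n})
\]
uniformly on compact sets. By \cite[Theorem 1.1]{JLZ}, a continuous solution with positive $C^\beta$ density and this property belongs to $C^{2,\beta}_{\rm loc}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:smooth}]
A $C^1$ function satisfies \eqref{data} with $\omega(t)=o(t)$. So in both cases $u\in C^{2,\beta}_{\rm loc}(\Omega)$, and Schauder theory applied to difference quotients gives smoothness.
\end{proof}

\section{Interior \texorpdfstring{$W^{2,p}$}{W2,p} estimate}\label{sec:sobolev}
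\subsection{An energy inequality over all scales}
Let $v$ be smooth and strictly plurisubharmonic on a ball. Let $V$ be its complex Hessian and $(V^{\ijbar})$ the cofactor matrix. Put
\[
L\psi=V^{\ijbar}\psi_{\ijbar},\qquad \langle\psi,\psi'\rangle=\re\big(V^{\ijbar}\psi_i\psi'_{\bar j}\big).
\]
The cofactors are divergence free. Hence $\int\psi L\psi'=-\int\langle\psi,\psi'\rangle$ when $\psi$ is Lipschitz with compact support and $\psi'$ is smooth.

\begin{lemma}\label{lem:energy}
Let $\gamma>1$, and let $q_1,\dots,q_N$ be smooth functions with $0<q_k\le A$. Put $w_k=\max_{j\ge k}q_j^\gamma$, $w_{N+1}=0$ and $b_k=w_k-w_{k+1}$. Then for every smooth $\chi$ with compact support,
\[
\sum_{k=1}^N\int\chi^2\,b_k\,q_k^{\gamma-1}Lq_k\le\frac{A^{2\gamma}}{\gamma-1}\int\langle\chi,\chi\rangle .
\]
\end{lemma}

\begin{proof}
We have $w_k=q_k^\gamma$ where $b_k>0$, and $Db_k=0$ almost everywhere on $\{b_k=0\}$. Therefore, almost everywhere,
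\[
\langle w_{k+1},w_{k+1}\rangle-\langle w_k,w_k\rangle\ge-2\langle w_k,b_k\rangle=-2\langle q_k^\gamma,b_k\rangle .
\]
The sum of the left sides is $-\langle w_1,w_1\rangle\le0$. Multiplying by $\chi^2$ and integrating by parts, we get
\[
\sum_k\int b_k\big(\chi^2L(q_k^\gamma)+2\chi\langle\chi,q_k^\gamma\rangle\big)\le0 .
\]
Now $L(q^\gamma)=\gamma q^{\gamma-1}Lq+\gamma(\gamma-1)q^{\gamma-2}\langle q,q\rangle$. By Cauchy's inequality the bracket is at least
\[
\gamma\chi^2q_k^{\gamma-1}Lq_k-\frac{\gamma}{\gamma-1}q_k^\gamma\langle\chi,\chi\rangle .
\]
Since $\sum_k b_kq_k^\gamma\le A^{2\gamma}$, the lemma follows.
\end{proof}

\subsection{A bound for the Laplacian}
\begin{proof}[Proof of Theorem \ref{thm:sobolev}]
Put $\sigma=1+\alpha$ and $\gamma=1/(1-\alpha)>1$. Then $p=2\gamma-1$ and $(2-\sigma)p=\sigma$. Define $R$ by $R^{2-\sigma}=24$, and let $r_k=r_0R^{-k}$, where $r_0\le1/8$ will be chosen below. The constants in this proof do not depend on $r_0$ or on the integer $N\ge1$. Fix $\chi\in C_c^\infty(B_{3/2})$ equal to one on $B_{5/4}$.

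Taylor's formula gives $\MS_ru-u\le Cr^\sigma$. Let $v$ be a smooth approximation of $u$ on $B_{7/4}$, so close to $u$ that $\MS_{r_k}v-v\le Cr_k^\sigma$ on $B_{3/2}$ for $0\le k\le N$. The Chern-Levine-Nirenberg inequality gives $\int\langle\chi,\chi\rangle\le C$. With $H_r$ now denoting the complex Hessian of $\MG_rv$, set
\[
\lambda=\frac{\tr V}{n},\qquad \lambda_k=\frac{\MS_{r_k}v-v}{r_k^2}=\frac{\tr H_{r_k}}{n},\qquad I_k=\int\chi^2\lambda_k^p .
\]
Call $k$ \emph{good} at a point if $\lambda/2\le\lambda_k\le2\lambda$ there, and \emph{bad} otherwise.

Let $X$ be an average of $V$ over points within distance $r$. Concavity of $\log\det$ gives $\log(\det X/\det V)\ge-Cr^\beta$. If $\mu_i$ are the eigenvalues of $V^{-1}X$, then, as in \cite{JLZ,WWZ},
\[
\tr_VX-n=\sum_i(\mu_i-1-\log\mu_i)+\log\frac{\det X}{\det V}.
\]
Every term of the sum is nonnegative, and it is at least $1/6$ if $\mu_i\notin[1/2,2]$. Consequently
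\begin{equation}\label{gain}
L(\MS_{r_k}v-v)\ge-Cr_k^\beta,\qquad L\MQ_{r_k}v\ge C^{-1}\mathbf 1_{\{k\text{ is bad}\}}-Cr_k^\beta .
\end{equation}

For $1\le k\le N$ define
\[
q_k=r_k^{-\sigma}\big(\MS_{r_k}v-v+\MQ_{r_k}v+R^{-2}\MQ_{r_{k-1}}v\big).
\]
Then $0<q_k\le C$, and by \eqref{green}
\begin{equation}\label{qk}
r_k^{2-\sigma}\lambda_k\le q_k\le r_k^{2-\sigma}(2\lambda_k+\lambda_{k-1}).
\end{equation}
Let $E_k$ be the set where $k$ or $k-1$ is bad. By \eqref{gain}, $Lq_k\ge r_k^{-\sigma}(C^{-1}\mathbf 1_{E_k}-Cr_k^\beta)$. Also $b_kq_k^{\gamma-1}\le q_k^p\le Cr_k^\sigma(\lambda_k^p+\lambda_{k-1}^p)$. Lemma \ref{lem:energy} now gives
\begin{equation}\label{sum}
\sum_{k=1}^N\int_{E_k}\chi^2r_k^{-\sigma}b_kq_k^{\gamma-1}\le C+C\sum_{k=0}^Nr_k^\beta I_k .
\end{equation}

We claim that at every point of $B_{3/2}$
\begin{equation}\label{pointwise}
\lambda_N^p\le C\lambda_0^p+C\sum_{k=1}^N\mathbf 1_{E_k}r_k^{-\sigma}b_kq_k^{\gamma-1}.
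\end{equation}
If the point lies in no $E_k$, then $\lambda_N\le4\lambda_0$. Otherwise let $k$ be the largest index for which it lies in $E_k$. If $k=N$, then $b_N=q_N^\gamma$, and the last term is at least $\lambda_N^p$ by \eqref{qk}. If $k<N$, the indices $k,\dots,N$ are good. For $j>k$, \eqref{qk} and the choice of $R$ give
\[
q_j\le6\lambda r_j^{2-\sigma}\le\tfrac14\lambda r_k^{2-\sigma}\le\tfrac12q_k .
\]
Thus $b_k\ge q_k^\gamma/2$, and the $k$th term is at least $\frac12\lambda_k^p\ge\frac12(\lambda_N/4)^p$. This proves \eqref{pointwise}.

Since $\lambda_0^p\le Cr_0^{-\sigma}$, \eqref{sum} and \eqref{pointwise} imply
\[
I_N\le Cr_0^{-\sigma}+C\sum_{k=0}^Nr_k^\beta I_k .
\]
For fixed $N$, each $I_k$ is continuous under uniform convergence. So the same inequality holds with $u$ in place of $v$, for every $N\ge0$. Choose $r_0$ with $C\sum_{k\ge0} r_k^\beta\le1/2$. Taking the maximum over the indices up to $N$, we get $I_N\le C$ for all $N$.

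As $r\to0$, $(\MS_ru-u)/r^2$ tends to $\Delta u/(4n)$ in distributions, where $\Delta$ is the Euclidean Laplacian. Since $p>1$, it follows that $\|\Delta u\|_{L^p(B_{5/4})}\le C$. The Calder\'on-Zygmund estimate completes the proof.
\end{proof}

\section{Sharpness of the Sobolev exponent}
We now prove Theorem \ref{thm:example}, whose hypothesis forces $n\ge3$. The boundary values will grow quickly away from a Cantor set, and subsolutions will force $u$ to do the same. This strategy is due to Mooney \cite{M} for the real equation. To reach every $\alpha$ we use a self-affine set.

Write $z=(x,z_n)$ with $x\in\EC^{n-1}$, and let $B'_r$ denote balls in $\EC^{n-1}$. Put $\sigma=1+\alpha$ and $p=\sigma/(2-\sigma)$. Define $\tau$ by $2/\sigma+2(n-2)/\tau=n$. Since $1<\sigma\le2-2/n$, we have $\sigma\le\tau<2$. For a large number $R$ set
\[
T=\operatorname{diag}(R^{-1/\sigma},R^{-1/\tau},\dots,R^{-1/\tau}),\qquad \Lambda_k(x)=R^{-k}|T^{-k}x|^2 .
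\]
Then $|\det T|^2=R^{-n}$ and $\|T\|\le R^{-1/2}<1/12$. The forms $\Lambda_k$ increase with $k$.

\subsection{The boundary values}
Let $r^2=100R^{-1}\log R$, with $R$ so large that $r<1/4$. The function
\[
g(x)=\frac{r^2}{2}+\frac8R\log(1+|T^{-1}x|^2)
\]
is plurisubharmonic and lies between $r^2/2$ and $3r^2/4$ on $B'_r$. Moreover $g-2\Lambda_1$ is plurisubharmonic on $T(B_1')\subset B'_{r/2}$. A regularized maximum $\Phi$ of $|x|^2$ and $g$ on $B_r'$ equals $|x|^2$ near $\partial B'_r$ and equals $g$ on $B'_{r/2}$.

Choose points $a_1,\dots,a_N\in B'_{1/4}$ at mutual distances greater than $2r$, with $N\ge c_n(R/\log R)^{n-1}$. Let $F_j(x)=a_j+Tx$. Define $\psi\in C_c^\infty(B'_{1/2})$ to be $\Phi(x-a_j)-|x-a_j|^2$ on $B'_r(a_j)$ and zero elsewhere. Then $|x|^2+\psi$ is plurisubharmonic, and $|x|^2+\psi-2\Lambda_1$ is plurisubharmonic on each $F_j(B_1')$.

For a word $I=(j_1,\dots,j_k)$ let $F_I=F_{j_1}\circ\dots\circ F_{j_k}$, and call $F_I(B'_1)$ a \emph{$k$-cell}. The $N^k$ cells of generation $k$ are disjoint. Let $S\subset B'_{1/2}$ be the set of points that lie in cells of every generation. Each cell meets $S$. Put
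\[
\psi_k=R^{-k}\sum_{|I|=k}\psi\circ F_I^{-1},\qquad v_k=2|x|^2+\sum_{l<k}\psi_l,\qquad v=\lim_{k\to\infty}v_k .
\]
For $i=0,1,2$ we have $|D^i\psi_k|\le C(R^{-k/\sigma})^{\sigma-i}$, where $C$ depends on $R$. Summing these bounds shows that $v\in C^{1,\alpha}_{\rm loc}(\EC^{n-1})$.

By induction and scaling, $v_k-2\Lambda_k$ and $v_{k+1}-\Lambda_k$ are plurisubharmonic on each $k$-cell. The term $\psi_l$ has compact support in the $l$-cells, and $\Lambda_l\ge\Lambda_k$ for $l\ge k$. It follows that
\begin{equation}\label{cells}
v-|x|^2\ \text{is plurisubharmonic on }\EC^{n-1},\qquad v-\Lambda_k\ \text{is plurisubharmonic on each $k$-cell}.
\end{equation}

\subsection{The subsolutions}
Fix a smooth function $0\le\theta\le1$ that vanishes on $B'_{1/8}$ and equals one outside $B'_{1/4}$. For $b\in S$ and $|z_n|\le1$ set
\[
\vartheta_b(x)=\sum_{k\ge0}R^{-k}\theta\big(T^{-k}(x-b)\big),\qquad w_b=v(x)-\epsilon(2-|z_n|^2)\vartheta_b(x).
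\]

\begin{lemma}\label{lem:sub}
For each sufficiently small $\epsilon>0$ there is $c>0$ such that, for all $b\in S$, the function $w_b$ is plurisubharmonic on $B_1$ and $\det((w_b)_{\ijbar})\ge c$.
\end{lemma}

\begin{proof}
The open sets $\{|x-b|>1/4\}$ and
\[
Z_k=\{|T^{-k}(x-b)|<1/2,\ |T^{-k-1}(x-b)|>1/4\},\qquad k\ge0,
\]
cover $\{x\ne b\}$. On the first set $\vartheta_b=R/(R-1)$, and the claim follows from \eqref{cells}.

The set $Z_k$ lies in the $k$-cell containing $b$. On $Z_k$, with $y=T^{-k}(x-b)$,
\[
w_b=\big[v-\Lambda_k(x-b)\big]+R^{-k}\Big[|y|^2-\epsilon(2-|z_n|^2)\Big(\theta(y)+\frac1{R-1}\Big)\Big].
\]
The first bracket is plurisubharmonic by \eqref{cells}. In the variables $(y,z_n)$, the complex Hessian of the second has $y$-block $I+O(\epsilon)$, mixed entries $O(\epsilon)$, and last entry at least $\epsilon/R$. If $\epsilon R$ is small, it is positive with determinant at least some $c>0$ independent of $k$ and $b$. Returning to the variable $x$ and restoring the factor $R^{-k}$ multiplies the determinant by $R^{-kn}|\det T|^{-2k}=1$.

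Finally, $w_b$ is continuous, so it is plurisubharmonic across the line $\{x=b\}$. This line has Lebesgue measure zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:example}]
Let $u$ solve $\det(u_{\ijbar})=c$ in $B_1$ with $u=v$ on $\partial B_1$. Since $v$ is plurisubharmonic and independent of $z_n$, its Monge-Amp\`ere measure vanishes. Comparison gives $w_b\le u\le v$ for all $b\in S$.

Let $k\ge1$, and let $E$ be the product of a $k$-cell $F_I(B_1')$ and the disc $\{|z_n|<1/2\}$. Then $E\subset B_{3/4}$. Choose $b\in S$ in this cell. The terms of $\vartheta_b$ with index less than $k$ vanish on the cell, so $0\le v-u\le4\epsilon R^{-k}$ on $E$.

In the coordinates $y=F_I^{-1}(x)$ we have $R^kv_{y_1\bar y_1}\ge1$ by \eqref{cells}. Test this against a fixed smooth probability density with compact support in $B_1'\times\{|z_n|<1/2\}$. If $\epsilon$ is small, the corresponding mean of $R^ku_{y_1\bar y_1}$ is at least $1/2$. Since $2/\sigma-1=1/p$, the mean of $\Delta u$ on $E$ is therefore at least $C^{-1}R^{k/p}$.

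There are $N^k$ disjoint sets $E$, each of volume comparable to $R^{-kn}$. If $\Delta u\in L^q(B_{3/4})$, Jensen's inequality gives
\[
\int_{B_{3/4}}(\Delta u)^q\ge C^{-1}\big(NR^{q/p-n}\big)^k\qquad\text{for all }k\ge1 .
\]
But $NR^{q/p-n}\ge c_nR^{q/p-1}(\log R)^{1-n}>1$ if $R$ was chosen large enough, because $q>p$. Hence $\Delta u\notin L^q(B_{3/4})$. The function $c^{-1/n}u$ has density one and $C^{1,\alpha}$ boundary values.
\end{proof}

\end{document}
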